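# An area law at all times for interacting fermion chains with particle loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cold atoms in optical lattices lose both particles and coherence, and the cost of simulating them is governed by the operator space entanglement entropy (OSEE) of the density matrix. For a disordered interacting chain, van Nieuwenburg, Yago Malo, Daley and Fischer observed numerically that loss makes this entropy collapse. An obstacle to a proof is that the OSEE is normalized by the purity, which is exponentially small in the system size. We overcome it with locality estimates whose errors are relative to the purity. For hopping $J$ and loss rate $\gamma$, we prove that the OSEE and all its Rényi versions are at most $C(1+Jt)e^{-c\gamma t}$. The constants do not depend on the system size, interaction, disorder or dephasing. The free chain attains this form, so the worst-case peak is of order $J/\gamma$ for weak loss. We also show that, for every $\gamma>0$ and at all times, the state of $N$ sites is within trace-norm distance $\varepsilon$ of a matrix product operator of bond dimension $(N/\varepsilon)^{o(1)}$.

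## 1. Introduction

In optical-lattice experiments on many-body localization, scattered photons dephase the atoms and eject some of them [1]. Van Nieuwenburg, Yago Malo, Daley and Fischer [2] showed how to include the fermionic signs of the loss process in a matrix product operator (MPO) simulation, using a quantum number that they called the bond parity. They found that the OSEE drops to zero on the time scale of the loss, for both weak and strong interactions. This is what makes long times accessible. Simulations cannot establish whether the behaviour persists for all system sizes and couplings, or how high the entropy can rise before it drops. We settle both questions.

The model is that of [2], with site-dependent couplings allowed:

$$\partial_t\rho=-i[H,\rho]+\sum_i\big(\gamma_{l,i}\,\mathcal D[c_i]+\gamma_{d,i}\,\mathcal D[n_i]\big)\rho,\qquad \mathcal D[O]\rho=O\rho O^\dagger-\tfrac12\{O^\dagger O,\rho\},\tag{1}$$

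$$H=-\sum_iJ_i(c_i^\dagger c_{i+1}+\mathrm{h.c.})+\sum_iV_in_i+\sum_iU_in_in_{i+1}.\tag{2}$$

The chain is open and has $N$ sites. We assume only

$$|J_i|\le J,\qquad \gamma_{l,i}\ge\gamma\ge0,\qquad\gamma_{d,i}\ge0.$$

The real numbers $V_i$ and $U_i$ are arbitrary, so our upper bounds hold for every disorder realization. Initially, site $i$ is occupied with an arbitrary probability $p_i$, independently of the other sites. This includes the density wave $|0101\dots\rangle$ and its randomly diluted, mixed versions.

Let $\sigma_1(O)\ge\sigma_2(O)\ge\dots$ be the operator Schmidt coefficients of $O$ across a given bond, in the occupation basis. With $\lambda_j=\sigma_j(\rho)/\|\rho\|_2$, the Rényi operator entropies are

$$S_\alpha=\frac1{1-\alpha}\log\sum_j\lambda_j^{2\alpha}.\tag{3}$$

They are non-increasing in $\alpha$, and $S_1$ is the OSEE $S_\sharp$ of [2, 3]. An area law for some $\alpha<1$ controls the weight discarded in an MPO truncation [4].

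A rise and fall of operator entanglement has since been seen numerically in noisy circuits and Lindblad dynamics [5, 6, 7]. It has been explained for random circuits by a statistical-mechanics mapping [8], and related entanglement measures have been computed for free fermions with gain and loss [9]. Wei et al. [7] single out a uniform area law with $\alpha<1$ as a sufficient condition for small bond dimensions, and give numerical evidence at $\alpha=1$. Dissipation alone does not ensure an area law, since under pure dephasing the OSEE keeps growing logarithmically [10, 11].

The closest rigorous results are the following. For depolarized one-dimensional circuits, Shao et al. [12] prove $S_1=O(\log N)$ at all depths and a bond dimension polynomial in $N/\varepsilon$. Their $O(1)$ bounds for other noise concern an entropy that is not normalized by the purity. Mackay et al. [13] approximate one-dimensional Hamiltonian and Lindblad evolution with bounded local terms by MPOs with $\log\chi=\tilde O(t+\sqrt{\log(N/\varepsilon)})$. A lossy chain needs a time of order $\gamma^{-1}\log(N/\varepsilon)$ to empty, so this gives no better than a power of $N/\varepsilon$ whose exponent grows as $\gamma\to0$. González-García et al. [14] prove that interacting fermions can be simulated efficiently when the noise is strong enough.

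In the following we prove that, for every $\alpha>0$,

$$S_\alpha(t)\le C_\alpha(1+Jt)\,e^{-c_\alpha\gamma t},\tag{4}$$

with constants that depend only on $\alpha$ (Theorem 2). The free chain shows that this is optimal up to the values of the constants (Theorem 1). We then prove that the bond dimension $e^{C_\kappa(1+J/\gamma)}(N/\varepsilon)^\kappa$ suffices at all times, for every $\kappa>0$, also in trace norm (Theorem 3).

## 2. Methods

We write $\eta=e^{-\gamma t}$. Schatten norms are denoted by $\|\cdot\|_p$, and the operator norm or the length of a vector by $\|\cdot\|$. Bond $c$ joins sites $c$ and $c+1$. A *pattern* on a set of sites is a list of their occupation numbers. We pad the chain at both ends with as many empty, uncoupled sites as needed. This changes no Schmidt coefficient and removes all boundary cases.

Let $F_p(O)=\sum_j\sigma_j(O)^p$. For $0<p\le1$,

$$F_p(O+O')\le F_p(O)+F_p(O'),\qquad F_{2p}(O)\le\|O\|_2^p\,F_p(O).\tag{5}$$

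The first inequality is Rotfel'd's [15], and the second follows from $\sigma_j\le\|O\|_2$. We also use Hölder's inequality in the form $\|T_1\cdots T_q\|_{2/q}\le\prod_j\|T_j\|_2$.

### 2.1. Purification of the dynamics

Divide $[0,t]$ into steps $m=1,\dots,t/\delta$. Each step applies first the hopping, then the interaction, and then the on-site terms. At fixed $N$, the resulting density matrix converges to $\rho(t)$ as $\delta\to0$. All our estimates are uniform in $\delta$, so it suffices to treat the discretized state, which we again call $\rho$.

Give site $i$ a bath consisting of fermionic modes $f_{i,0},f_{i,1},\dots$ and one qubit per step. The initial state is purified by $(\sqrt{p_i}\,c_i^\dagger+\sqrt{1-p_i}\,f_{i,0}^\dagger)|0\rangle$. The on-site part of step $m$ is a unitary $g_m$, which on each site consists of:

- the phase $e^{-i\delta V_in_i}$;
- a rotation of the $m$th qubit controlled by $n_i$, which produces the dephasing;
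- the beam splitter $\exp[\vartheta_i(f_{i,m}^\dagger c_i-\mathrm{h.c.})]$ with $\cos^2\vartheta_i=e^{-\gamma_{l,i}\delta}$, which produces the loss.

In the Jordan–Wigner transformation we place each bath directly after its site. Even operators on an interval, including its baths, are then local in the ordinary tensor-product sense.

The beam splitters do not commute with the interaction. To obtain a light cone that is nevertheless independent of $U_i$, we implement the interaction in step $m$ as

$$\Phi_m=\exp\Big(-i\delta\sum_iU_i\,\tilde n_{i,m}\tilde n_{i+1,m}\Big),\qquad\tilde n_{i,m}=n_i+\sum_{m'\ge m}f_{i,m'}^\dagger f_{i,m'}.$$

The added modes are still empty when $\Phi_m$ acts, so the state is unaffected. But $\Phi_m$ now commutes with every $g_{m'}$ for $m'\ge m$, and with all the other interaction gates.

Let $\Theta_m$ be the product of all non-hopping gates from step $m$ onwards. By these commutation relations, it is a single layer of on-site unitaries followed by commuting two-site gates. Conjugation by $\Theta_m$ therefore enlarges the support of an operator by at most one site on each side. Moving all hopping steps to the left, we can write the full unitary as

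$$G=\mathcal U(t,0)\,\Big(\prod_c\Phi^{(c)}\Big)\,g.\tag{6}$$

Here $g$ is on-site, and $\Phi^{(c)}$ collects the interaction gates of bond $c$. The propagator $\mathcal U$ is generated by $K(s)=\sum_jK_j(s)$. During step $m$, $K_j$ is the hopping term of bond $j$ conjugated by $\Theta_m$. It has norm at most $J$ and acts on sites $j-1,\dots,j+2$. We denote the final vector by $\psi$.

For a set $\mathcal C$ of bonds, let $G^{\mathcal C}$ and $\psi^{\mathcal C}$ be the same objects with $J_c=U_c=0$ for $c\in\mathcal C$. The vector $\psi^{\mathcal C}$ is a product of segment vectors of definite parity. The unitary that restores one bond is

$$W_c^{\mathcal C}=G^{\mathcal C}\big(G^{\mathcal C\cup\{c\}}\big)^\dagger.$$

Its local version $W_{c,r}=W_c^{\{c-r,c+r\}}$ is even and acts only on the *window* $\{c-r+1,\dots,c+r\}$.

The next lemma adapts the block decompositions of [16, 17]. The use of an interaction picture to remove commuting terms from a light cone is known for closed systems; see, for example, [18].

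**Lemma 1.** *For every $\mu>0$ there is $v_\mu$, depending only on $\mu$, with the following property. If $\mathcal C$ has no bond at distance less than $r$ from $c$, then*

$$\|W_c^{\mathcal C}-W_{c,r}\|\le e^{v_\mu(1+Jt)-\mu r}.$$

*Proof.* We may assume $r\ge10$, since smaller $r$ is covered by increasing $v_\mu$. Let primes refer to the chain in which $c$ is also cut, and put $\tau_s(O)=\mathcal U(t,s)\,O\,\mathcal U(t,s)^\dagger$. By (6), $W_c^{\mathcal C}=\tau_0(\Phi^{(c)})\,\Omega(0)$, where $\Omega(s)=\mathcal U(t,s)\,\mathcal U'(t,s)^\dagger$ solves

$$\partial_s\Omega=i\,\tau_s\big(K(s)-K'(s)\big)\,\Omega,\qquad\Omega(t)=1.$$

Both $\Phi^{(c)}$ and $K-K'$ act within the sites $c-2,\dots,c+3$, and $\|K-K'\|\le5J$. Replacing $\mathcal C$ by $\{c-r,c+r\}$ leaves these two operators unchanged. It also leaves all $K_j$ with $|j-c|\le r-2$ unchanged.

For $O$ on at most six sites and $O'$ at distance $d$, the Lieb–Robinson bound [19] gives

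$$\|[\tau_s(O),O']\|\le\|O\|\|O'\|\,e^{C_\mu(1+Jt)-\mu d}.$$

It holds for any time interval within $[0,t]$, and $C_\mu$ does not depend on the local dimension. By Duhamel's formula, the replacement changes $\tau_s(O)$ by at most $\|O\|e^{C'_\mu(1+Jt)-\mu r}$ for either of our two operators. It therefore changes $W_c^{\mathcal C}$ by at most $(1+5Jt)e^{C'_\mu(1+Jt)-\mu r}$. ∎

### 2.2. Errors relative to the purity

An additive error of the size in Lemma 1 says nothing about (3), because $\|\rho\|_2$ can be exponentially small in $N$. We need a different norm.

For a set $X$ of sites, let $\mathcal A_X$ be the algebra generated by the system operators $c_i,c_i^\dagger$ with $i\in X$. It is a full matrix algebra, so the enlarged Hilbert space factorizes into the Fock space of $X$ and a remainder. A vector $\varphi$ is then a matrix, with reduced density matrix $\rho_X[\varphi]=\varphi\varphi^\dagger$. We define the norm

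$$\nu_X(\varphi)=\|\varphi\|_4=\|\rho_X[\varphi]\|_2^{1/2}.$$

We omit $X$ when it is the whole system. Thus $\nu(\psi)^2=\|\rho\|_2$.

**Lemma 2.** *Let $B$ be the complement of $X$.*

*(a) For $Y\in\mathcal A_X$, with $\|Y\|_2$ taken on the Fock space of $X$, we have $|\langle\varphi'|Y|\varphi\rangle|\le\|Y\|_2\,\nu_X(\varphi)\nu_X(\varphi')$. Moreover,*

$$\|\rho_X[\varphi]-\rho_X[\varphi']\|_2\le\nu_X(\varphi-\varphi')\,\big[\nu_X(\varphi)+\nu_X(\varphi')\big].$$

*(b) If $O$ belongs to $\mathcal A_X$ or commutes with it, then $\nu_X(O\varphi)\le\|O\|\,\nu_X(\varphi)$.*

*(c) If at most $D$ patterns on $B$ occur in $\varphi$, then $D^{-1/4}\nu_X(\varphi)\le\nu(\varphi)\le D^{1/4}\nu_X(\varphi)$.*

*(d) If $O$ is even and acts on $B$ and its baths, then $\nu(O\varphi)\le2^{|B|/2}\|O\|\,\nu(\varphi)$.*

*Proof.* Parts (a) and (b) are Hölder's inequality, and hold for any full matrix subalgebra.

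For (c), order the modes of $X$ first and write $\varphi=\sum_a|a\rangle_B\otimes\varphi_a$. Then

$$\nu(\varphi)^4=\sum_{a,b}\|\varphi_a\varphi_b^\dagger\|_2^2,\qquad\nu_X(\varphi)^4=\sum_{a,b}\|\varphi_a^\dagger\varphi_b\|_2^2.$$

Both sums are at least $\sum_a\|\varphi_a\|_4^4$. Both are at most $(\sum_a\|\varphi_a\|_4^2)^2\le D\sum_a\|\varphi_a\|_4^4$.

For (d), apply (c), (b) and (c) in turn, with $D=2^{|B|}$. ∎

The constant in (d) does not involve the dimension of the bath. It can therefore be beaten by the Lieb–Robinson tail.

Take cuts $\mathcal C=\{c_1,\dots,c_q\}$ at mutual distances of at least $2r$. We compare

$$\psi=W_{c_1}^{\emptyset}W_{c_2}^{\{c_1\}}\cdots W_{c_q}^{\{c_1,\dots,c_{q-1}\}}\,\psi^{\mathcal C}\qquad\text{with}\qquad\tilde\psi=W_{c_1,r}\cdots W_{c_q,r}\,\psi^{\mathcal C}.\tag{7}$$

**Lemma 3.** *For every $q$ and $A>0$ there is $R$, depending only on $q$ and $A$, such that $r\ge R(1+Jt)$ implies*

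$$\nu(\psi-\tilde\psi)\le e^{-Ar}\,\nu(\psi).$$

*Proof.* Let $\|\cdot\|_\nu$ be the operator norm induced by $\nu$. Consider one factor $W_c^{\mathcal C'}$ in (7), and put $W^{(m)}=W_c^{\mathcal C'\cup\{c-m,c+m\}}$. Then $W^{(r)}=W_{c,r}$, and $W^{(m)}=W_c^{\mathcal C'}$ for large $m$.

The difference $W^{(m+1)}-W^{(m)}$ acts on $2m+2$ sites. Its norm is bounded by Lemma 1, applied to the chain in which $\mathcal C'$ is already cut. For $\mu\ge3$ and $r\ge\max\{2,v_\mu(1+Jt)\}$, Lemma 2(d) gives

$$\|W_c^{\mathcal C'}-W_{c,r}\|_\nu\le\sum_{m\ge r}2^{m+1}e^{r-\mu m}\le e^{-(\mu-3)r}.$$

Also $\|W_{c,r}\|_\nu\le2^r$, so $\|W_c^{\mathcal C'}\|_\nu\le2^{r+1}$. The same bounds hold for the adjoints, and hence $\nu(\psi^{\mathcal C})\le2^{q(r+1)}\nu(\psi)$. Replacing the factors in (7) one at a time, we obtain

$$\nu(\psi-\tilde\psi)\le q\,2^{2q(r+1)}e^{-(\mu-3)r}\,\nu(\psi).$$

It remains to choose $\mu$ large. ∎

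### 2.3. Transfer matrices and bond parity

Few particles near a bond do not by themselves imply a small OSEE, since correlations also pass through the bath. The next lemma controls these correlations independently of the size of the bath.

Take $q+2$ cuts at spacing exactly $2r$, so that their windows $I_0,\dots,I_{q+1}$ are adjacent. Let $B$ be the union of the windows, and let $X=X_L\cup X_R$ be its complement. Write $\tilde\rho=\rho[\tilde\psi]$, and let $\Pi_a$ project onto the pattern $a$ on $B$. The window unitaries do not touch $X$, so

$$\tilde\rho_X=\tilde\rho_{X_L}\otimes\tilde\rho_{X_R}.\tag{8}$$

**Lemma 4.** *For $1\le j\le q$ and patterns $a,b$ on $I_j$, there are matrices $T_j^{ab}$ with $\|T_j^{ab}\|_2^2\le2$ and the following properties.*

*(a) The reduction of $\tilde\rho$ to $I_1\cup\dots\cup I_q$ has matrix elements $x_0^TT_1^{a_1b_1}\cdots T_q^{a_qb_q}y_0$, with unit vectors $x_0,y_0$.*

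*(b) For any unit vectors $x,y$ and any $i\le j$, the operator with matrix elements $x^TT_i^{a_ib_i}\cdots T_j^{a_jb_j}y$ has trace norm at most $2$.*

*(c) For all patterns $a,b$ on $B$, and across any bond inside $B$,*

$$F_{2/q}(\Pi_a\tilde\rho\,\Pi_b)\le2\,\nu_X(\tilde\psi)^{4/q}.$$

*Proof.* Odd system operators have zero expectation. Consider an even one, $Y_L\otimes Y_0\otimes\dots\otimes Y_{q+1}\otimes Y_R$, written in the occupation basis with factors of definite parity. To each boundary between factors assign $p\in\{0,1\}$, the total parity of the factors on either side of it. For matrix units, $(-1)^p$ is the bond parity of [2].

In the enlarged chain, the Jordan–Wigner strings also run over the baths. Let $E_i$ count the bath fermions at site $i$. The operator is then represented by a tensor product in which the factor $Y$ on an interval $I$ becomes

$$\hat Y=\Sigma_I(Y\otimes1)\Sigma_I\,\prod_{i\in I}(-1)^{pE_i},\qquad\Sigma_I=\prod_{i<j\text{ in }I}(-1)^{E_in_j}.\tag{9}$$

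Here $p$ is taken at the right end of $I$. Note that $\|\hat Y\|=\|Y\|$.

Every inner segment of $\psi^{\mathcal C}$ straddles the boundary of two windows. Write its Schmidt decomposition there as $\sum_ks_k|k\rangle|k\rangle$. Let $s_k$ and $s'_l$ be the coefficients at the left and right ends of $I_j$, and let $W_j$ be the unitary of this window. For $Y_j=|b\rangle\langle a|$, put $M_j=W_j^\dagger\hat Y_jW_j$ and

$$(T_j^{ab})_{(p,k,k'),(p',l,l')}=(s_ks_{k'}s'_ls'_{l'})^{1/2}\,\langle k'l'|M_j|kl\rangle$$

if $p+p'$ equals the parity of $Y_j$ modulo 2. Otherwise the entry is zero. Expanding the segment vectors shows that expectation values in $\tilde\psi$ are products of these matrices.

Use $s_ks_{k'}s'_ls'_{l'}\le\frac12\big[(s_ks'_l)^2+(s_{k'}s'_{l'})^2\big]$. Every row and column of $M_j$ has length at most one, so each of the two values of $p$ contributes at most $1$ to $\|T_j^{ab}\|_2^2$.

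(a) Take identities outside $I_1\cup\dots\cup I_q$. The boundary vectors then have entries $\delta_{p0}\delta_{kk'}s_k$ and unit length.

(b) First let $x$ and $y$ lie in fixed parity sectors $p$ and $p'$. The vector $x$ defines the operator $O_x=\sum_{k,k'}(s_ks_{k'})^{1/2}x_{kk'}|k\rangle\langle k'|$. Hölder's inequality with exponents $4,2,4$ gives $\|O_x\|_1\le\|x\|$, and the same holds for $y$.

Pair the operator in (b) with a test operator $Y$. Only the part of $Y$ with parity $p+p'$ contributes, and taking this part does not increase $\|Y\|$. The pairing equals

$$\mathrm{Tr}\big[W^\dagger\hat YW\,(O_x\otimes\omega\otimes O_y)\big],$$

where $W=W_i\cdots W_j$ and $\omega$ is the pure state of the enclosed segments. Its modulus is at most $\|Y\|\|x\|\|y\|$. Summing over the sectors costs a factor of at most $\sqrt2\cdot\sqrt2$.

(c) The Schmidt coefficients in question are the singular values of the bilinear form

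$$(Y_L,Y_R)\mapsto\mathrm{Tr}\big[\tilde\rho\,(Y_L\otimes|b\rangle\langle a|\otimes Y_R)\big]=x(Y_L)^T\,T_1^{a_1b_1}\cdots T_q^{a_qb_q}\,y(Y_R).$$

For $Y_L$ of definite parity, $x(Y_L)$ lies in one parity sector. Its entries are $(s_ks_{k'})^{1/2}\langle k'|Z|k\rangle$, where $Z=\langle\psi_L|\hat Y_LM_0|\psi_L\rangle$ acts on the right half of $I_0$. Here $\psi_L$ is the leftmost segment vector, and $M_0$ is defined like $M_j$. The inequality $2s_ks_{k'}\le s_k^2+s_{k'}^2$ gives $\|x(Y_L)\|\le\|Z\|$.

Both $M_0$ and the bath parity in (9) commute with the matrix algebra formed by the operators $\Sigma_{X_L}(Y\otimes1)\Sigma_{X_L}$. On this algebra, $\psi_L\otimes\xi$ has density matrix $\tilde\rho_{X_L}$ for every unit vector $\xi$. Lemma 2(a) and (b), applied to $\langle\xi'|Z|\xi\rangle$, therefore give

$$\|x(Y_L)\|\le\|Y_L\|_2\,\|\tilde\rho_{X_L}\|_2.$$

This extends to all $Y_L$, because even and odd parts are mapped to orthogonal sectors. The same argument gives $\|y(Y_R)\|\le\|Y_R\|_2\|\tilde\rho_{X_R}\|_2$.

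Finally, $\|T_1\cdots T_q\|_{2/q}^{2/q}\le2$ by Hölder's inequality, and $\|\tilde\rho_{X_L}\|_2\|\tilde\rho_{X_R}\|_2=\nu_X(\tilde\psi)^2$ by (8). ∎

## 3. Results

### 3.1. Pure loss in the free chain

We begin with a solvable case, which shows what the best general bound can be.

**Theorem 1.** *Let $J_i=J$, $\gamma_{l,i}=\gamma>0$ and $U_i=V_i=\gamma_{d,i}=0$, and start from $|0101\dots\rangle$. At the middle bond, for all $\alpha>0$ and $Jt\ge\frac12$,*

$$\liminf_{N\to\infty}S_\alpha(t)\ge\tfrac12\,Jt\,e^{-2\gamma t}.$$

*For $\gamma\le J$, the right side reaches $J/(4e\gamma)$ at $t=1/(2\gamma)$.*

*Proof.* Uniform loss commutes with the free evolution. Each initially occupied orbital therefore evolves freely and survives independently with probability $\eta$. Let $P$ project onto the evolved orbitals, and put $\xi=\eta/(1-\eta)$. For sets $a,b$ of $k$ occupied sites,

$$\langle a|\rho|b\rangle\propto\xi^k\det P_{a,b}.$$

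Compare these numbers with the amplitudes of the two-species Gaussian state $\exp(\xi\sum_{ij}P_{ij}d_i^\dagger\bar d_j^\dagger)|0\rangle$, with the left modes ordered first. They differ by the sign $(-1)^{k(k-1)/2+|a_R||b_L|}$, where $L,R$ denote the two halves. The part of the exponent that couples the halves is

$$|a_R|(|a_L|+|b_L|)\equiv|a_R|(|a_R|+|b_R|)\pmod2.$$

So the sign factorizes, and the two Schmidt spectra agree.

A particle–hole transformation of $\bar d$ turns the Gaussian state into a Slater determinant with projector

$$\mathcal P=P\otimes\begin{pmatrix}\sin^2\phi&\sin\phi\cos\phi\\ \sin\phi\cos\phi&-\sin^2\phi\end{pmatrix}+1\otimes\begin{pmatrix}0&0\\0&1\end{pmatrix}.$$

Here $\tan\phi=\xi$, so $\sin^2\phi\ge\eta^2$. If $\omega_m$ are the eigenvalues of the block $\mathcal P_{LL}$, then $\lambda_1^2=\prod_m\max(\omega_m,1-\omega_m)$ [20]. Therefore

$$S_\alpha\ge-\log\lambda_1^2\ge\sum_m\omega_m(1-\omega_m)=\|\mathcal P_{LR}\|_2^2\ge2\eta^2\|P_{LR}\|_2^2.$$

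The hopping matrix $h$ anticommutes with $\mathrm{diag}((-1)^j)$, which gives $|P_{jk}|=\frac12|(e^{-2iht})_{jk}|$ for $j\ne k$. As $N\to\infty$, this tends to $\frac12|\mathcal J_{j-k}(u)|$, where $\mathcal J$ is the Bessel function and $u=4Jt$.

Parseval's identity for $e^{iu\sin k}$ shows that the weights $\mathcal J_d(u)^2$, $d\in\mathbb Z$, form a probability distribution with

$$\langle d^2\rangle=u^2/2,\qquad\langle d^4\rangle=3u^4/8+u^2/2.$$

For $u\ge2$, Hölder's inequality gives $\langle|d|\rangle\ge\langle d^2\rangle^{3/2}\langle d^4\rangle^{-1/2}\ge u/2$. There are $d$ pairs of sites at distance $d$ across the bond. By Fatou's lemma, $\liminf\|P_{LR}\|_2^2\ge\langle|d|\rangle/8\ge Jt/4$. ∎

### 3.2. Dephasing and loss: arbitrary interactions

We return to the general model. Consider an isolated segment of at most $\ell$ sites, with particle number $\mathcal N$. The observable $\binom{\mathcal N}k=\sum_{|a|=k}\prod_{i\in a}n_i$ is conserved by everything except the loss. Each loss step multiplies its expectation by at most $e^{-k\gamma\delta}$. Hence

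$$\Pr(\mathcal N\ge k)\le\binom\ell k\eta^k\le\Big(\frac{e\ell\eta}k\Big)^k.\tag{10}$$

The entropies (3) weight configurations by $\rho^2$, and improbable configurations could dominate that weight. We show that they do not.

Fix an even $q\ge8$, and set

$$\beta=\frac2q,\qquad w=\frac3\beta,\qquad A=\frac5\beta,\qquad\theta=\frac1{8(w+3)},\qquad\eta_0=(8e^{w+3})^{-8}.$$

Note that $w\ge12$ and $A\ge w+5$. In this subsection and the next, $C$ denotes constants that depend only on $q$. We also rescale all state vectors by a common factor so that $\nu(\psi)=\|\rho\|_2=1$.

Put

$$r=\lceil R(1+Jt+\gamma t)\rceil,\qquad\ell=4(q+2)r.$$

By Lemma 3, we can choose $R\ge1$, depending only on $q$, so that

$$\nu(\psi-\tilde\psi)\le2^{-\ell}e^{-A\ell}\tag{11}$$

for two cuts and for $q+2$ cuts. The same then holds for every larger $r$, with the corresponding $\ell$.

Define the thresholds $k_0=\lceil\ell\eta^\theta\rceil$ and $k_j=2^jk_0$, keeping only those $j$ with $k_j\le\ell/2$. For $\eta\le\eta_0$ these include $j=0$. Let $D_j=(e\ell/k_j)^{k_j}$. Then

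$$e^{k_j}\le D_j\le\min\big\{e^\ell,(e\eta^{-\theta})^{k_j}\big\},\qquad\frac{D_{j+1}}{D_j}\ge\frac e2,\qquad\sum_jD_j^{-1}\le1.\tag{12}$$

For any $0<\zeta\le1$, the number of patterns with at most $k$ particles on at most $\ell$ sites is bounded by

$$\zeta^{-k}(1+\zeta)^\ell\le\zeta^{-k}e^{\zeta\ell}.\tag{13}$$

Taking $\zeta=k_j/\ell$ shows that, for $m\ge1$, at most $D_j^m$ patterns have fewer than $mk_j$ particles.

**Lemma 5.** *Let $\eta\le\eta_0$, and let $B$ be an interval of length $\ell/2$. If $Q_{B,j}$ projects onto patterns with at least $k_j$ particles in $B$, then*

$$\nu(Q_{B,j}\psi)\le\eta^{1/4}D_j^{-w}.$$

*Proof.* Let $z_j=\max_B\nu(Q_{B,j}\psi)$, with $z_j=0$ beyond the last threshold, and let $\Gamma=\max_jD_j^wz_j$. We derive a closed inequality for $\Gamma$.

Enlarge $B$ by $2r$ sites on each side to obtain $B^+$, and let $X$ be the complement of $B^+$. Two intervals of length $\ell/2$ cover $B^+$. If $B^+$ holds at least $2k_j$ particles, one of them holds at least $k_j$. By Lemma 2(b), any projector $\Pi$ onto a set of such patterns satisfies

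$$\nu(\Pi\psi)\le2z_j.\tag{14}$$

Split $\psi$ according to whether the particle number in $B^+$ lies in $[0,2k_0)$ or in one of the ranges $[2k_j,4k_j)$. Lemma 2(c), (12) and (14) give

$$\nu_X(\psi)\le D_0+2\sum_jD_jz_j\le D_0+2\Gamma.\tag{15}$$

Next take the two cuts whose windows make up $B^+\setminus B$. The window unitaries commute with $Q=Q_{B,j}$ and with $\mathcal A_X$, and $\psi^{\mathcal C}$ is a product. Therefore

$$\rho_X[Q\tilde\psi]=\pi_Q\,\rho_X[\tilde\psi],$$

where $\pi_Q$ is the probability of $Q$ in the isolated middle segment. By (10), $\pi_Q\le D_j\eta^{k_j}$. Also $\nu_X(\psi-\tilde\psi)\le e^{-A\ell}$, by (11) and Lemma 2(c). Hence

$$\nu_X(Q\psi)\le D_j^{1/2}\eta^{k_j/2}\,\nu_X(\psi)+2e^{-A\ell}.\tag{16}$$

Now split $Q\psi$ according to whether $B^+$ holds at least $4k_j$ particles. Bound that part by (14), and the other part by Lemma 2(c) and (b). Together with (15) and (16), this gives

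$$z_j\le2z_{j+1}+D_j^{5/2}\eta^{k_j/2}(1+2\Gamma)+2D_je^{-A\ell}.$$

Multiply by $D_j^w$. By (12), the choice of constants and $\ell\ge1+\gamma t$,

$$2D_j^wz_{j+1}\le\frac\Gamma2,\qquad D_j^{w+3}\eta^{k_j/2}\le\big(e^{w+3}\eta^{3/8}\big)^{k_j}\le\frac{\eta^{1/4}}8,\qquad2D_j^{w+1}e^{-A\ell}\le\frac{\eta^{1/4}}8.$$

Thus $\Gamma\le\frac34\Gamma+\frac14\eta^{1/4}$. Since $\Gamma$ is finite, $\Gamma\le\eta^{1/4}$. ∎

### 3.3. Rise and fall of the entanglement entropy

**Theorem 2.** *For every $\alpha>0$ there are $C_\alpha,c_\alpha>0$, depending only on $\alpha$, such that*

$$S_\alpha(t)\le C_\alpha(1+Jt)\,e^{-c_\alpha\gamma t}$$

*for every bond and all $t\ge0$. In particular, for $\gamma>0$,*

$$\sup_{t\ge0}S_\alpha(t)\le C_\alpha\Big(1+\frac J{c_\alpha\gamma}\Big).$$

*Proof.* The entropies are monotone in $\alpha$, and $q$ can be arbitrarily large. It therefore suffices to bound $S_{2\beta}$. With our normalization,

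$$S_{2\beta}\le S_\beta\le2\log F_{2\beta}(\rho).$$

Place $q+2$ adjacent windows symmetrically about the given bond, and use the notation of section 2.3. Their union $B$ has length $\ell/2$.

*Reduction to $\tilde\rho$.* By (11) and Lemma 2,

$$\nu(\tilde\psi)\le2,\qquad\nu_X(\tilde\psi)\le2^{1+\ell/8},\qquad\|\rho-\tilde\rho\|_2\le3e^{-A\ell}.$$

Summing Lemma 4(c) over the $2^\ell$ pairs of patterns gives $F_\beta(\tilde\rho)\le e^{2\ell}$.

Let $\tilde\rho_m$ be the same approximant with $r$ replaced by $2^mr$, and let $\ell_m=2^m\ell$. For large $m$ all cuts lie in the padding, so $\tilde\rho_m=\rho$. Applying (5) to the differences $\tilde\rho_{m+1}-\tilde\rho_m$, we find

$$F_{2\beta}(\rho-\tilde\rho)\le\sum_{m\ge0}\big(6e^{-A\ell_m}\big)^\beta\,2e^{4\ell_m}\le4\sum_{m\ge0}e^{-\ell_m}\le1.\tag{17}$$

*Early times: $\eta>\eta_0$.* Equations (5) and (17) give $F_{2\beta}(\rho)\le1+2e^{2\ell}$. Hence $S_\beta\le C(1+Jt+\gamma t)$. In this regime $\gamma t\le C$, so the claim follows.

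*A bound for $\eta\le\eta_0$.* Let $\Pi_<$ project onto fewer than $k_0$ particles in $B$, and let $\Pi^{(j)}$ project onto the range $[k_j,2k_j)$. These projectors contain at most $D_0$ and $D_j^2$ patterns, respectively. Lemma 5 and (11) give

$$\nu(\Pi^{(j)}\tilde\psi)\le2\eta^{1/4}D_j^{-w}.$$

Summing over $j$ with Lemma 2(c) and (12), we obtain

$$\nu\big((1-\Pi_<)\tilde\psi\big)\le2\eta^{1/4},\qquad\nu_X\big((1-\Pi_<)\tilde\psi\big)\le2\eta^{1/4},\qquad\nu_X(\tilde\psi)\le4D_0.\tag{18}$$

Suppose that two of these projectors, $\Pi$ and $\Pi'$, contain $d$ and $d'$ patterns. By (5), Lemma 2(a) and Lemma 4(c),

$$F_{2\beta}(\Pi\tilde\rho\,\Pi')\le\big[\nu(\Pi\tilde\psi)\,\nu(\Pi'\tilde\psi)\big]^\beta\cdot2dd'\,\nu_X(\tilde\psi)^{2\beta}.$$

Sum over $\Pi$ and $\Pi'$, use $\beta w=3$, and add (17). This yields

$$F_{2\beta}(\rho)\le1+8D_0\Big(2D_0+2\sum_jD_j^{-1}\Big)^2\le CD_0^3.\tag{19}$$

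*Intermediate times: $\eta\le\eta_0$ and $\ell\eta^\theta>1$.* Here $k_0\le2\ell\eta^\theta$. By (12) and (19),

$$S_\beta\le C\log D_0\le C\ell\,\eta^\theta(1+\gamma t)\le C(1+Jt)\,e^{-\theta\gamma t/2}.$$

*Late times: $\eta\le\eta_0$ and $\ell\eta^\theta\le1$.* Now $k_0=1$ and $D_0\le e\eta^{-\theta}$, and $\Pi_<$ projects onto the empty pattern on $B$. Consequently, $\rho[\Pi_<\tilde\psi]$ is just $\rho_X[\Pi_<\tilde\psi]$ with empty sites inserted, and $\nu_X(\Pi_<\tilde\psi)\le2$.

By (11), (18) and Lemma 2(a),

$$\big\|\rho-\rho[\Pi_<\tilde\psi]\big\|_2\le C\eta^{1/4},\qquad\big\|\rho_X[\Pi_<\tilde\psi]-\tilde\rho_X\big\|_2\le C\eta^{1/4}.$$

Together with (8), these show that $\rho$ is within $C\eta^{1/4}$ of the product operator $\tilde\rho_{X_L}\otimes|0\rangle\langle0|_B\otimes\tilde\rho_{X_R}$. Hence $\lambda_2\le C\eta^{1/4}$. Using (19) and $\theta\le\beta/12$,

$$\sum_{j\ge2}\lambda_j^{4\beta}\le\lambda_2^{2\beta}F_{2\beta}(\rho)\le C\eta^{\beta/2-3\theta}\le C\eta^{\beta/4}.$$

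Therefore $S_{2\beta}\le2\log(1+C\eta^{\beta/4})\le Ce^{-\beta\gamma t/4}$.

The three regimes cover all times. The bounds survive the limit $\delta\to0$, because the entropies are continuous at fixed $N$. ∎

Theorems 1 and 2 determine the worst-case peak to be of order $J/\gamma$ for $\gamma\le J$. No choice of interaction, disorder or dephasing raises it above the free value by more than a constant factor. Any positive loss rate also cuts off the logarithmic growth that is found under pure dephasing [10, 11].

### 3.4. Bond dimension at all times

An MPO simulation truncates in the Hilbert–Schmidt norm, whereas measurement outcomes are controlled by the trace norm. We obtain the same bond dimension for both.

**Theorem 3.** *Let $\gamma>0$. For every $\kappa>0$ there is $C_\kappa$, depending only on $\kappa$, with the following property. For all $t\ge0$ and $0<\varepsilon<1$, there are MPOs $\rho'$ and $\rho''$ of bond dimension*

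$$\chi\le e^{C_\kappa(1+J/\gamma)}\,(N/\varepsilon)^\kappa$$

*such that $\|\rho(t)-\rho'\|_2\le\varepsilon\|\rho(t)\|_2$ and $\|\rho(t)-\rho''\|_1\le\varepsilon$.*

*Proof for the Hilbert–Schmidt norm.* For $\alpha<1$ we have $\lambda_\chi^{2\alpha}\le e^{(1-\alpha)S_\alpha}/\chi$, and hence

$$\sum_{j>\chi}\lambda_j^2\le\big(e^{S_\alpha}/\chi\big)^{(1-\alpha)/\alpha}.$$

By [4], there is an MPO of bond dimension $\chi$ whose squared relative error is at most twice the sum of these tails over all bonds. It is thus enough that $\chi\ge e^{S_\alpha}(2N/\varepsilon^2)^{\alpha/(1-\alpha)}$ at every bond. Choose $\alpha$ small and apply Theorem 2.

*Proof for the trace norm.* All states now have their physical normalization. Take $\delta$ so small that the discretization error is below $\varepsilon/2$. For parameters $q\ge4$ and $\mu\ge3$, to be fixed at the end, put

$$L=\log(32N/\varepsilon),\qquad r=\big\lceil(v_\mu(1+Jt)+L)/\mu\big\rceil.$$

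Cover the chain by at most $N$ groups of $q$ adjacent windows of length $2r$, and add one more window at each end. Cuts in the padding cause no error. Lemma 1 and (7) therefore give $\|\rho-\tilde\rho\|_1\le2Ne^{-L}$.

First we restrict each window to at most $D$ patterns. If $\gamma t\le\mu$, we keep all $4^r$ of them. If $\gamma t>\mu$, we keep those with fewer than

$$k=\big\lceil4e\,r\,\eta^{1/2}+4L/(\gamma t)\big\rceil$$

particles.

To bound the error, consider one window, and apply (7) with two cuts placed $r$ sites outside it. The middle segment has $4r$ sites. By (10), it holds at least $k$ particles with probability at most $\eta^{k/2}\le e^{-2L}$. By Lemma 1, the part of $\psi$ discarded in this window has length at most $3e^{-L}$. If $\Pi$ imposes the restriction in all windows, then

$$\|\rho-\Pi\tilde\rho\,\Pi\|_1\le6Ne^{-L}+2Ne^{-L}.\tag{20}$$

For $\gamma t>\mu$, equation (13) with $\zeta=1/(\gamma t)$ gives

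$$\log D\le\Big(4e\,r\,\eta^{1/2}+\frac{4L}{\gamma t}\Big)\log(\gamma t)+\frac{2r}{\gamma t}.$$

For $\gamma t\le\mu$, we have $\log D\le2r$ and $Jt\le\mu J/\gamma$. In both cases,

$$\log D\le C_\mu\Big(1+\frac J\gamma\Big)+C_0L\,\frac{\log\mu}\mu,\tag{21}$$

with an absolute constant $C_0$.

Next we truncate the representation of $\Pi\tilde\rho\,\Pi$ given by Lemma 4(a). Each group has at most $D^{2q}$ allowed pairs of patterns $(a,b)$. For each pair it contributes a product $\mathcal T^{ab}$ of $q$ transfer matrices, with $\|\mathcal T^{ab}\|_{2/q}^{2/q}\le2$. The $m$th singular value of this product is at most $(2/m)^{q/2}$. Its best rank-$m$ approximation thus leaves a remainder with

$$\|\mathcal R^{ab}\|_1\le2(2/m)^{q/2-1}.$$

The choice $m=\lceil2(2D^{2q}e^L)^{2/(q-2)}\rceil$ gives $\sum_{a,b}\|\mathcal R^{ab}\|_1\le e^{-L}$.

Define $\rho''$ by replacing every $\mathcal T^{ab}$ with $\mathcal T^{ab}-\mathcal R^{ab}$, and expand in the remainders. In a term with $h$ remainders, insert their singular value decompositions. The term becomes a combination of tensor products, with coefficients of total modulus at most $e^{-hL}$. Each tensor product consists of $h$ matrix units and $h+1$ untruncated stretches with unit boundary vectors.

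By Lemma 4(b), each stretch has trace norm at most $2$. Restricting the patterns does not increase this norm, and an empty stretch is a scalar of modulus at most one. Hence

$$\|\rho''-\Pi\tilde\rho\,\Pi\|_1\le2\big[(1+2e^{-L})^N-1\big]\le8Ne^{-L}.$$

Together with (20), the error is at most $16Ne^{-L}=\varepsilon/2$. Projecting the padding onto the vacuum increases neither the error nor any Schmidt rank.

Finally, consider a bond inside a group or at its edge. Once we fix the patterns $(a,b)$ of that group and one of the $m$ retained singular terms, the operator factorizes across the bond. All Schmidt ranks of $\rho''$ are therefore at most $D^{2q}m$. So $\rho''$ is an MPO with

$$\log\chi\le4q\log D+\frac{2L}{q-2}+2.$$

Choose $q$ with $2/(q-2)\le\kappa/2$. Then choose $\mu$ with $4qC_0(\log\mu)/\mu\le\kappa/2$, and use (21). ∎

In the Hilbert–Schmidt norm, an exponential dependence on $J/\gamma$ is unavoidable for long chains. A relative error $\varepsilon$ requires $\chi\ge(1-\varepsilon^2)/\lambda_1^2$. For $\gamma\le J$, the proof of Theorem 1 gives $\liminf_N\lambda_1^{-2}\ge e^{J/(4e\gamma)}$ at $t=1/(2\gamma)$.

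## 4. Conclusion

We have proved that the collapse of operator entanglement observed in [2] occurs for every system size, interaction, disorder realization and dephasing rate, and for every Rényi index. The entropy rises at most linearly and decays exponentially on the scale $1/\gamma$. For weak loss its worst-case peak is of order $J/\gamma$. At all times, the density matrix has MPO approximations whose bond dimension grows more slowly than any power of $N/\varepsilon$.

The constants have not been optimized, and Theorem 1 only shows that $c_\alpha$ cannot exceed $2$. Theorem 3 establishes that accurate MPOs exist. It does not assert that they are positive, and it does not bound the error accumulated by a particular time-stepping algorithm. Finally, our bounds make no use of localization. At strong disorder one expects a peak well below $J/\gamma$, and determining its size remains open.
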